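\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dTV}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}

\title[How many strategies can a Moran population sustain?]
{How many strategies can a Moran population sustain?
A sharp square-root law for arbitrary games}
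\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Moran process with $N$ agents, a compact metric space of strategies and an arbitrary frequency-dependent fitness, and we determine how many strategies selection can at best protect from genetic drift. The answer is governed by the self-limitation $\chi$ of the game, which measures how much a strategy gains by becoming rarer. Above $\frac12\sqrt{N\chi}$ strategies, every game loses strategies at least at the neutral speed, up to a logarithm. Below this threshold, suitable games keep all their strategies for a stretched exponential time. In particular, no Lipschitz payoff sustains more than $O(\sqrt{Nw})$ strategies at selection intensity $w$. Games without self-limitation, which include all zero-sum games, reach fixation in $O(N(\log\log N)^2)$ generations whatever the number of strategies, and in $O(N)$ generations if that number is fixed. We also find the threshold for merely continuous payoffs, and the optimal exponent for symmetric games on a space of given dimension. The estimates hold for finite $N$, under both weak and strong selection. The main tool is an entropy inequality that remains valid across extinctions.
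\end{abstract}

\maketitle

\section{Introduction}

Two forces act on the variety of strategies in a finite population. Genetic drift removes strategies one after another, while frequency-dependent selection may protect a strategy that has become rare. How much variety the second force can defend against the first is an old question. It is the subject of the work of Wright~\cite{Wr} and of Kimura and Crow~\cite{KC} on the number of alleles in a finite population. It returns in ecology as the problem of limiting similarity~\cite{ML}, and in the proposal that intransitive competition maintains biodiversity~\cite{AlLe}. We study it here for the Moran process~\cite{Mo}, without structural assumptions on the game.

\medskip
\paragraph{\bf The Moran process and its scaling limits.}
Each of $N$ agents holds a strategy in a compact metric space $\Vv$. At each step one agent, drawn with probability proportional to its fitness $1+w(\pi(\sigma,\lambda)-1)$, passes its strategy $\sigma$ to a uniformly drawn agent. Here $\lambda$ is the current distribution of strategies, $\pi$ is the payoff and $w$ is the intensity of selection. A generation consists of $N$ steps.

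Almi, Durastanti, Morandotti, Orlando and Solombrino~\cite{ADMOS} recently studied this model for every continuous $\pi$. Along subsequences, they obtain a Fleming--Viot equation when $Nw$ stays bounded, and a replicator equation when $Nw\to\infty$. They point to extinction and fixation as effects of the diffusion term~\cite[Remark~3.8]{ADMOS}. When $Nw\to\infty$, these effects are invisible in the limit. The replicator equation describes the first $O(1/w)$ generations and never changes the support of $\lambda$, whereas the finite population ends with a single strategy.

\medskip
\paragraph{\bf Earlier work on the loss of strategies.}
Without selection, about $N/k$ generations are needed to go down to $k$ strategies~\cite{Ki}. For two strategies, fixation is well understood~\cite{AS,CS}, and there are partial results for three or more~\cite{FN}. An attractor of the limiting dynamics makes finitely many types persist for an exponentially long time~\cite{FS}; see~\cite{BSR} for metastability in a competition model with many phenotypes. For some zero-sum games with three or four strategies, stochastic averaging predicts extinction after order $N$ generations~\cite{DF}. For the related Lotka--Volterra population protocols, absorption in polynomial time is proved in~\cite{CGKKSU}.

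With many strategies, the classical results are diffusion approximations for fully symmetric models with recurrent mutation. They give about $\sqrt{Nw}$ alleles, up to logarithms~\cite{KC,Ta,Wr}. For a general game, the only bound we are aware of uses the size of the fitness differences, as in the ancestral selection graph~\cite{KN}. It allows order $Nw$ strategies, and it is empty under strong selection. The obstacle to doing better is that the replicator flow may be cyclic or chaotic, in a dimension that grows with $N$.

\medskip
\paragraph{\bf Our contribution.}
We attach to every fitness function a number $\chi\ge0$, its \emph{self-limitation} (Definition~\ref{d:chi}). It is $O(w)$ if $\pi$ is Lipschitz in $\lambda$, and it vanishes for zero-sum games. Our main result is a sharp threshold at
\[
k_*=\tfrac12\sqrt{N\chi}\,.
\]
For $k\ge(1+\varepsilon)k_*$, every game goes down to $k$ strategies within $O\big(\frac Nk\log(2+Nw)\big)$ generations, from every initial population (Theorem~\ref{t:main}). On the other hand, there are games that keep $(1-\varepsilon)k_*$ strategies for a time which is stretched exponential in $k_*$ (Theorem~\ref{t:sharp}). Thus no Lipschitz game improves on the order $\sqrt{Nw}$ of the symmetric models. The table collects this result and its companions.

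\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{6.2cm}|p{5.6cm}|c|}
\hline
\textbf{Class of payoffs} & \textbf{Sustainable strategies} & \textbf{Theorem}\\
\hline\hline
Self-limitation at most $\chi$ & $\frac12\sqrt{N\chi}$, with optimal constant & \ref{t:main}, \ref{t:sharp}\\
\hline
Modulus of continuity $\omega_\pi$ in $\lambda$ & root of $k=Nw\,\omega_\pi(1/k)$, up to logarithms & \ref{t:continuous}\\
\hline
No self-limitation (e.g.\ zero-sum) & one & \ref{t:fixation}\\
\hline
Symmetric and $\alpha$-H\"older in dimension $d$, over $t\ge N^7$ generations & order $(Nw/\log t)^{d/(2d+\alpha)}$ & \ref{t:metric}\\
\hline
\end{tabular}
\end{center}
\medskip

The mechanism is a balance of entropy. In logarithmic coordinates, selection contracts volumes at a rate of at most $\chi$ per generation. While $K$ strategies coexist, genetic drift spreads the law of the population at a rate of at least $4K(K-1)/N$. If the second rate exceeds the first, coexistence cannot last. The work lies in making this exact for the discrete chain, uniformly in the dimension, and in paying for the entropy that each extinction destroys.

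Several ingredients are known in other settings. The divergence of the replicator field is classical~\cite{AL,HS}. The balance between volume contraction and the entropy produced by noise appears in~\cite{BBP,Ru}. Exit times in incompressible flows are bounded independently of the flow in~\cite{BKNR}, and Lemma~\ref{l:face} is a discrete analogue. Its proof uses Stampacchia's truncation~\cite{St} and the passage from heat kernel bounds to Faber--Krahn inequalities~\cite{Gr}. Theorem~\ref{t:metric} uses the path method of~\cite{DS}.

\medskip
\paragraph{\bf Plan of the paper.}
Section~\ref{S:pre} contains notation and estimates for the neutral process. Section~\ref{S:results} describes the model and states the results, and Section~\ref{S:examples} applies them. The entropy inequality is proved in Section~\ref{S:entropy}, and the main theorems in Section~\ref{S:proofs}.

\section{Preliminaries}
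\label{S:pre}

Let $(\Vv,\di)$ be a compact metric space. We write $\Pp(\Vv)$ for its probability measures and $\Pp_N(\Vv)$ for the empirical measures of $N$ points. The cardinality of the support of $\lambda$ is $K(\lambda)$, and $\dTV(\lambda,\lambda'):=\sup_B|\lambda(B)-\lambda'(B)|$.

A population carried by $M$ given strategies is identified with its vector of counts in
\[
\Omega:=\{n\in\mathbb N_0^M:\ |n|=N\},\qquad |n|:=n_1+\dots+n_M .
\]
We set $S(n):=\{i:n_i\ge1\}$, so that $K(n)=\#S(n)$, and call $\Omega_S:=\{n\in\Omega:S(n)=S\}$ a \emph{face}. The state reached when strategy $i$ replaces strategy $j$ is $n^{ij}:=n+e_i-e_j$. For every nonzero $n\in\mathbb N_0^M$ let
\[
\mu(n):=|n|\prod_{i\in S(n)}\frac1{n_i}\,.
\]
We shall often use that $\mu(n)\,n_in_j$ is unchanged by a move $n\to n^{ij}$ within a face.

Given jump rates $q$ on a finite set and a positive weight $\psi$, the net inflow at $y$ is
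\[
\Nn_\psi q(y):=\sum_x\frac{\psi(x)}{\psi(y)}\,q(x,y)-\sum_z q(y,z).
\]

\begin{lemma}
\label{l:inflow}
Let $P$ be a probability vector such that $P(y)>0$ whenever $P(x)q(x,y)>0$, and let $0\le\xi(x,y)\le\eta$. Then
\[
\sum_{x,y}P(x)q(x,y)\big(1+\xi(x,y)\big)\log\frac{P(y)\psi(x)}{P(x)\psi(y)}
\le\sum_yP(y)\Big(\Nn_\psi q(y)+\frac{\eta^2}2\sum_zq(y,z)\Big),
\]
where terms with $P(x)q(x,y)=0$ are omitted on the left.
\end{lemma}

\begin{proof}
For $X>0$ and $\xi\ge0$ we have $(1+\xi)\log X\le X-1-\xi+(1+\xi)\log(1+\xi)\le X-1+\xi^2/2$. Apply this to each term.
\end{proof}

The \emph{neutral chain} on $\Omega$ jumps from $n$ to $n^{ij}$ at rate $n_in_j/N$. Let $p_t$ be its transition function.

\begin{lemma}
\label{l:neutral}
There is an absolute constant $C$ such that, for $t>0$, $n,n'\in\Omega$ and $K=K(n')$,
\begin{equation}
\label{e:kernel}
p_t(n,n')\le\Big(\frac Ct+\frac{CK}N\Big)^{K-1},\qquad
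p_t(n,n')\le\mu(n')\Big(C+\frac{CN}{Kt}\Big)^{K-1}.
\end{equation}
Moreover, if $K=\#S\ge2$, then
\begin{equation}
\label{e:torsion}
\int_0^\infty\sum_{n,n'\in\Omega_S}\mu(n)\,p_t(n,n')\,\di t\le N(CK)^K .
\end{equation}
\end{lemma}

\begin{proof}
Realize the chain with $N$ agents, each copying its strategy onto each other agent at rate $1/N$. Let $A_t$ be the number of initial agents that have descendants at time $t$. We use the following facts about the coalescent~\cite{Ki}. The law of $A_t$ is that of a pure death chain started at $N$, which leaves $a$ at rate $a(a-1)/N$. Given $A_t=a$, the ancestors are a uniform sample of the initial agents, and their family sizes form an independent uniform composition of $N$ into $a$ positive parts.

Hence the vector $l$ counting the ancestors of each strategy has the hypergeometric law $h(l\,|\,n)=\prod_i\binom{n_i}{l_i}/\binom Na$. Given $l$, the chain is at $n'\in\Omega_{S(l)}$ with probability
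\begin{equation}
\label{e:r}
r(n'\,|\,l)=\binom{N-1}{a-1}^{-1}\prod_{i\in S(l)}\binom{n_i'-1}{l_i-1}=\frac{\mu(n')}{\mu(l)}\,h(l\,|\,n').
\end{equation}
By Vandermonde's identity, the first expression is at most $\binom{N-K}{a-K}/\binom{N-1}{a-1}\le(a/N)^{K-1}$. By the inequality of the means, the second is at most $\mu(n')(a/K)^{K-1}$.

The exponential Chebyshev inequality for the holding times, with parameter $a^2/(2N)$, gives $\Prob(A_t>a)\le\exp(a-a^2t/(2N))$. This is at most $e^{-a}$ for integers $a\ge4N/t$. Thus $\E A_t^{K-1}\le(CN/t+CK)^{K-1}$, and \eqref{e:kernel} follows.

Summing \eqref{e:r} over $n'$ gives $\sum_{n\in\Omega_S}\mu(n)h(l\,|\,n)=\mu(l)$ whenever $S(l)=S$. Writing $|l|=\sum_il_i$, we see that the sum of $\mu(l)$ over all such $l$ with $|l|=a$ is at most $K(1+\log a)^{K-1}$. The left-hand side of \eqref{e:torsion} is therefore at most
\[
\sum_{a\ge2}\frac N{a(a-1)}\,K(1+\log a)^{K-1}.
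\]
We conclude by using $(1+\log a)^{K-1}\le2^{K-1}(K-1)!\,\sqrt{ea}$.
\end{proof}

\section{Description of the process and main results}
\label{S:results}

\subsection{The process}
Let $F\colon\Vv\times\Pp(\Vv)\to(0,\infty)$ be a fitness function, bounded and bounded away from zero. When the population has distribution $\lambda\in\Pp_N(\Vv)$, an agent with strategy $\sigma$ is drawn with probability proportional to $F(\sigma,\lambda)$. An independent uniform agent then adopts $\sigma$. The choice $F=1+w(\pi-1)$ gives the process of~\cite[Section~3.1]{ADMOS}. Multiplying $F$ by a constant does not change the process, so we assume
\[
1\le F\le1+s .
\]
For a fixed payoff, $s=O(w)$. The letter $C$ denotes constants that depend only on an upper bound for $s$. Our object of study is the number of generations needed to go down to $k$ strategies,
\[
T_k:=\tfrac1N\min\{m\ge0:\ \text{at most $k$ strategies are present after $m$ steps}\}.
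\]
Thus $T_1$ is the fixation time. For $F\equiv1$ and $N$ distinct initial strategies, $\E T_k=N/k-1$.

No strategy is ever created, so the process lives on a set $\Omega$ as in Section~\ref{S:pre}. We write $F_i(n)$ for the fitness of the $i$-th strategy in state $n$. The proofs use the continuous-time chain $(n(t))$ that jumps
\begin{equation}
\label{e:rates}
\text{from $n$ to $n^{ij}$ at rate }\ \frac1N\,n_in_jF_i(n),
\end{equation}
and its hitting time $\hat T_k$ of $\{K\le k\}$. If the null events $i=j$ are counted, the embedded chain is the Moran process and events occur at a rate of at most $N(1+s)$. Hence
\begin{equation}
\label{e:timechange}
\E T_k\le(1+s)\,\E\hat T_k .
\end{equation}

\subsection{Self-limitation and main results}

\begin{definition}[Self-limitation]
\label{d:chi}
For $\lambda\in\Pp_N(\Vv)$ let
\[
D_F(\lambda):=N\int_\Vv\int_\Vv\Big[F\Big(\sigma,\lambda+\frac{\delta_{\bar\sigma}-\delta_\sigma}N\Big)-F(\sigma,\lambda)\Big]\,\di\lambda(\sigma)\,\di\lambda(\bar\sigma).
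\]
The \emph{self-limitation} of $F$ is $\chi(F):=\sup_{\Pp_N(\Vv)}D_F$.
\end{definition}

Thus $D_F/N$ is the mean gain in fitness of a strategy when one of its players switches to the strategy of a random agent. In terms of counts,
\begin{equation}
\label{e:D}
D_F(n)=\frac1N\sum_{i\ne j}n_in_j\big[F_i(n^{ji})-F_i(n)\big],
\end{equation}
where, here and below, such sums run over $i,j\in S(n)$. Since $D_F$ vanishes at Dirac masses, $\chi(F)\ge0$. If $F(\sigma,\cdot)$ is Lipschitz for $\dTV$, uniformly in $\sigma$, then $\chi(F)$ is at most the Lipschitz constant.

\begin{theorem}[Square-root law]
\label{t:main}
Let $k\ge1$ be an integer and $\varepsilon\in(0,1]$. Assume that
\begin{equation}
\label{e:threshold}
N\chi(F)\le4(1-\varepsilon)\,k(k+1).
\end{equation}
Then, for every initial population,
\begin{equation}
\label{e:main}
\E T_k\le\frac{CN}{\varepsilon k}\,\log\Big(\frac2\varepsilon+\frac{Ns}k\Big).
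\end{equation}
The same is true if \eqref{e:threshold} holds only for some $\tilde F$ with $1\le\tilde F\le F\le\tilde F+\varepsilon k/N$.
\end{theorem}

The constant $4$ in \eqref{e:threshold} cannot be improved.

\begin{theorem}[Optimality of the threshold]
\label{t:sharp}
For every $\varepsilon>0$ there are $c,k_0>0$ with the following property. If $k_0\le k\le\sqrt N$, there are a continuous fitness on $k$ strategies with
\[
1\le F\le1+k^{3/2}/N,\qquad N\chi(F)\le(4+\varepsilon)k^2,
\]
and a random initial population, such that $\Prob(T_{k-1}\le t)\le N^2t\exp(-ck^{1/10})$ for all $t>0$.
\end{theorem}

The next theorem covers every payoff allowed in~\cite{ADMOS}. Let $\omega$ be concave and nondecreasing, with $\omega(0+)=\omega(0)=0$. We say that $F$ \emph{has modulus} $\omega$ if $|F(\sigma,\lambda)-F(\sigma,\lambda')|\le\omega(\dTV(\lambda,\lambda'))$ for all $\sigma,\lambda,\lambda'$. By compactness, every continuous $F$ has a modulus.

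\begin{theorem}[Continuous payoffs]
\label{t:continuous}
\leavevmode
\begin{itemize}
\item[(i)] If $F$ has modulus $\omega$ and $k\ge2N\omega(1/k)$, then $\E T_k\le\frac{CN}k\log(2+\frac{Ns}k)$ for every initial population.
\item[(ii)] If $\omega\le1$ and $2\le k\le N/2$, there are a fitness on $k$ strategies with modulus $\omega$ and an initial population such that $\Prob(T_{k-1}\le t)\le N^2t\exp\big(-\frac{N\omega(1/k)}{24k}\big)$ for all $t>0$.
\end{itemize}
\end{theorem}

\begin{theorem}[Fixation without self-limitation]
\label{t:fixation}
If $\chi(F)=0$, then for every initial population with at most $M$ strategies
\[
\E T_1\le CN\log^2\big(2+\min\{M,\log(2+Ns)\}\big).
\]
\end{theorem}

The geometry of $\Vv$ enters in our last result. For a two-player payoff $J\colon\Vv\times\Vv\to\mathbb R$ let
\begin{equation}
\label{e:kappa}
\kappa(\sigma,\bar\sigma):=J(\sigma,\bar\sigma)+J(\bar\sigma,\sigma)-J(\sigma,\sigma)-J(\bar\sigma,\bar\sigma).
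\end{equation}
For $\alpha>0$, let $\mathcal J_\alpha$ be the set of continuous $J$ with values in $[0,1]$ such that $J(\sigma,\bar\sigma)=J(\bar\sigma,\sigma)$ and $\kappa\le2\di^\alpha$. The last condition holds if $J$ is $\alpha$-H\"older with constant one in each variable. Let $\delta_k$ be the largest $\delta$ such that $\Vv$ contains $k$ points at mutual distances at least $\delta$. Here we use the exponential fitness of~\cite{TSN}.

\begin{theorem}[Limiting similarity]
\label{t:metric}
Let $\Vv$ be infinite, with diameter at most one. Let $w\in(0,1]$ and $F(\sigma,\lambda)=\exp\big(w\int J(\sigma,\cdot)\,\di\lambda\big)$.
\begin{itemize}
\item[(i)] For all $J\in\mathcal J_\alpha$, $k\ge3$ and initial populations, $\E T_k\le CN^5\exp\big(4Nw\,\delta_{\lceil k/2\rceil}^\alpha/k^2\big)$.
\item[(ii)] For $2\le k\le N/2$ there are $J\in\mathcal J_\alpha$ and an initial population such that $\Prob(T_{k-1}\le t)\le N^2t\exp\big(-Nw\,\delta_k^\alpha/(8k^2)\big)$ for all $t>0$.
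\end{itemize}
In particular, let $\delta_k\asymp k^{-1/d}$, let $N$ be large and $t\ge N^7$. Then the largest number of strategies that a game in $\mathcal J_\alpha$ can retain for $t$ generations, with probability at least $1/2$, is of order
\[
1+\Big(\frac{Nw}{\log t}\Big)^{d/(2d+\alpha)}.
\]
\end{theorem}

\subsection{Remarks on the statements}
The upper bounds are uniform in the initial population. By the Markov property, $T_k$ therefore has exponential tails on the stated scales.

The lower bounds show optimality within each class, and the games that realize them depend on $k$. The fitness in Theorem~\ref{t:sharp} is nonlinear in $\lambda$ and also depends on $N$. For matrix games, the example in Theorem~\ref{t:metric}(ii) with the discrete metric retains order $\sqrt{Nw/\log N}$ strategies for any polynomial time.

We do not know whether the logarithms in Theorems~\ref{t:main} and~\ref{t:fixation} can be removed. We also do not know whether the exponent in Theorem~\ref{t:metric} persists for nonsymmetric games.

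\section{Examples and applications}
\label{S:examples}

In this section $F=(1+w(\pi-1))/F_-$, where $F_->0$ is the minimum of the numerator.

\subsection{Pure and mixed strategies}
If $\pi(\sigma,\lambda)=\int J(\sigma,\cdot)\,\di\lambda$, then exactly
\[
D_F(\lambda)=\frac w{2F_-}\int_\Vv\int_\Vv\kappa(\sigma,\bar\sigma)\,\di\lambda(\sigma)\,\di\lambda(\bar\sigma),
\]
with $\kappa$ as in \eqref{e:kappa}. The threshold of Theorem~\ref{t:main} is thus at most $\sqrt{Nw\max\kappa/(8F_-)}$. It involves the antisymmetric part of $J$, which produces the cycles of the replicator flow, only through the normalization $F_-$.

For a payoff matrix $(a_{ij})$, we have $\chi(F)=0$ if and only if
\begin{equation}
\label{e:pairs}
a_{ii}+a_{jj}\ge a_{ij}+a_{ji}\qquad\text{for all $i,j$.}
\end{equation}
This covers frequency-independent selection and all zero-sum games, in particular rock--paper--scissors and the tournaments of~\cite{AlLe}. By Theorem~\ref{t:fixation}, such games reach fixation in $O(N)$ generations, under weak or strong selection.

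No weaker condition on the symmetric part has this consequence. Suppose that $\kappa_{ij}>0$. After adding a suitable antisymmetric matrix, the payoff difference between $i$ and $j$ in a population made of these two strategies is $\kappa_{ij}(\frac12-n_i/N)$. Lemma~\ref{l:protection} below, with $k=2$, then gives a fixation time of at least $N^{-2}e^{cNw}$, up to a constant.

For mixed strategies we take $\Vv=\Pp(U)$ and $J(\sigma,\bar\sigma)=\iint J_0\,\di\sigma\,\di\bar\sigma$, as in~\cite[Section~4.1]{ADMOS}. Then $\kappa=-\iint J_0\,\di(\sigma-\bar\sigma)\,\di(\sigma-\bar\sigma)$. Theorem~\ref{t:fixation} applies whenever $J_0$ is the sum of an antisymmetric kernel and a positive semidefinite one.

\subsection{Spin systems}
Let $\Vv=\mathbb S^1$, parametrized by the angle, and $J(\sigma,\bar\sigma)=\cos(\sigma-\bar\sigma-\phi)$. The case $\phi=0$ is the model of~\cite[Section~4.3]{ADMOS}, and $\phi\ne0$ adds a phase lag. We have $\kappa=-2\cos\phi\,(1-\cos(\sigma-\bar\sigma))$. For $|\phi|\le\pi/2$, all spins therefore become identical within $O(N(\log\log N)^2)$ generations.

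\subsection{The Fleming--Viot equation}
The bound \eqref{e:main} for $\E T_k/N$ depends on $N$ only through $Ns$, so it passes to the diffusion limit.

\begin{corollary}
Let $\pi$ be continuous and $\Gamma$-Lipschitz in $\lambda$ for $\dTV$. Let $(\Lambda_t)$ be any limit curve given by~\cite[Theorem~3.9]{ADMOS}, with selection rate $\gamma$ and diffusion rate $\nu>0$. For every $t>0$ and every positive integer $k\ge\sqrt{\gamma\Gamma/\nu}$,
\[
\Lambda_t(K>k)\le\frac C{\nu tk}\log\Big(2+\frac{\gamma\,(\max\pi-\min\pi)}{\nu k}\Big).
\]
\end{corollary}

\begin{proof}
Along the approximating sequence we have $Nw\to\gamma/\nu$, and $\Lambda_t$ is the weak limit of the law of the population after $(\nu t+o(1))N$ generations. For large $N$, Theorem~\ref{t:main} applies with $\varepsilon=1/2$. Since $\{K>k\}$ is open in $\Pp(\Vv)$, the claim follows from Markov's inequality.
\end{proof}

\section{The entropy inequality}
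\label{S:entropy}

Throughout this section $M\ge2$, and $1\le\tilde F\le F\le\tilde F+\eta$. We fix an integer $L\ge1$ and a time horizon $\theta$ such that
\begin{equation}
\label{e:parameters}
ML\le N,\qquad sL\le\max\{s,1\},\qquad\theta\ge N/M .
\end{equation}
Let $\rho(m):=\max\{m,L\}$. For a probability $P$ on $\Omega$ we define
\[
\Hh(P):=\sum_nP(n)\log\big(P(n)\,R(n)\,\theta^{K(n)-1}\big),\qquad R(n):=\prod_{i=1}^M\frac{\rho(n_i)}L\,.
\]
Where all positive counts are at least $L$, the weight $1/R$ is proportional to $\mu$ on each face. The factor $\theta^{K-1}$ will pay for the extinctions.

\begin{theorem}
\label{t:entropy}
For every initial law $P$ on $\Omega$ and every $k\ge1$, the chain \eqref{e:rates} satisfies
\[
\E\int_0^{\theta\wedge\hat T_k}\Big(\frac{4K(K-1)}N-D_{\tilde F}-2\eta K-\frac{N\eta^2}2\Big)(n(t))\,\di t\le\Hh(P)+CM .
\]
\end{theorem}

The proof uses three lemmas. All error terms will come from rare strategies, which we count by
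\[
Z_m(n):=\#\{i:n_i=m\},\qquad Z:=Z_1+\dots+Z_L .
\]

\begin{lemma}
\label{l:occupation}
For $1\le m\le L$ we have $\E\int_0^\infty Z_m(n(t))\,\di t\le CM$.
\end{lemma}

\begin{proof}
When $n_i=l$, this count decreases at a rate of at least $l(N-l)/N$, and it increases at a rate of at most $(1+s)l(N-l)/N$. Let $\varphi(l):=\sum_{r=1}^{\min\{l,m\}}(1+s)^{m-r}$. The drift of $\varphi(n_i)$ is nonpositive everywhere. At $n_i=m$ it is at most $-m(N-m)/N\le-m/2$. Since $0\le\varphi\le me^{sL}$, the expected time spent in $\{n_i=m\}$ is at most $2e^{sL}\le C$.
\end{proof}

We split the moves that cause no extinction into a neutral part and a selective part. For $i\ne j$ let
\[
q_0(n,n^{ij}):=\frac{n_in_j}N\,\one_{\{n_j\ge2\}},\qquad q_1(n,n^{ij}):=q_0(n,n^{ij})\big(\tilde F_i(n)-1\big).
\]
Both families of rates preserve faces. The possible predecessors of $n$ are the states $n^{ji}$ with $i\ne j$ in $S(n)$, and $q_0(n^{ji},n)=(n_i-1)(n_j+1)/N$.

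\begin{lemma}
\label{l:selection}
We have $\Nn_{1/R}\,q_1\le D_{\tilde F}+2sZ$.
\end{lemma}

\begin{proof}
For $m\ge1$,
\[
(m-1)\frac{\rho(m)}{\rho(m-1)}\le m,\qquad(m+1)\frac{\rho(m)}{\rho(m+1)}=m+\one_{\{m<L\}} .
\]
Since $0\le\tilde F-1\le s$, the inflow at $n$ is at most $\frac1N\sum_{i\ne j}n_in_j(\tilde F_i(n^{ji})-1)+sZ$. The outflow is at least $\frac1N\sum_{i\ne j}n_in_j(\tilde F_i(n)-1)-sZ_1$. We subtract and use \eqref{e:D}.
\end{proof}

\begin{lemma}
\label{l:drift}
For every $n\in\Omega$,
\begin{equation}
\label{e:drift}
\Nn_R\,q_0(n)+2\sum_{n'}q_0(n,n')\log\frac{R(n')}{R(n)}\le-\frac{4K(K-1)}N+\frac{8M}NZ+Z_1+4Z_L .
\end{equation}
\end{lemma}

\begin{proof}
For $m\ge1$ define
\begin{gather*}
a(m):=m-(m-1)\frac{\rho(m-1)}{\rho(m)},\qquad b(m):=(m+1)\frac{\rho(m+1)}{\rho(m)}-m,\\
c(m):=b(m)-a(m)+2m\log\frac{\rho(m+1)\rho(m-1)}{\rho(m)^2}\,.
\end{gather*}
The inflow at $n$ equals $\frac1N\sum_{i\ne j}(n_i-a(n_i))(n_j+b(n_j))$, and the outflow is at least $\frac1N\sum_{i\ne j}n_in_j-Z_1$. In the logarithmic sum we may add the moves with $n_j=1$. Indeed $\rho(0)=\rho(1)$, so these moves do not decrease $R$. Exchanging $i$ and $j$ in some of the terms, we find that the left-hand side of \eqref{e:drift} is at most
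\begin{equation}
\label{e:pairsum}
Z_1+\frac1N\sum_{i\ne j}\big[n_j\,c(n_i)-a(n_i)\,b(n_j)\big].
\end{equation}
We always have $a,b\ge1$. Moreover $c(m)=0$ for $m<L$, and $c(L)=1+\frac1L+2L\log(1+\frac1L)\le4$. For $m>L$,
\[
a(m)=2-\frac1m,\qquad b(m)=2+\frac1m,\qquad c(m)=\frac2m+2m\log\Big(1-\frac1{m^2}\Big)\le-\frac1{m^3}\,.
\]
So if $n_i,n_j>L$, the terms $(i,j)$ and $(j,i)$ of the sum add up to at most
\[
-\frac{n_j}{n_i^3}-\frac{n_i}{n_j^3}-8+\frac2{n_in_j}\le-8 .
\]
There are at least $K(K-1)-2MZ$ ordered pairs of this kind. The remaining pairs contribute at most $4Z_L$ to \eqref{e:pairsum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:entropy}]
Let $P_t$ be the law of the chain stopped at $\hat T_k$. For $t>0$ it is positive exactly on the states reachable from the support of $P$. Hence $\Hh(P_t)$ is continuous on $[0,\infty)$, and for $t>0$
\[
\frac{\di}{\di t}\Hh(P_t)=\sum_{n,n'}P_t(n)\,q(n,n')\log\frac{P_t(n')R(n')\theta^{K(n')}}{P_t(n)R(n)\theta^{K(n)}}\,.
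\]
Here $q=0$ on $\{K\le k\}$. Elsewhere $q=q_0(1+\xi)+q_1+q_2$, where $\xi(n,n^{ij}):=F_i(n)-\tilde F_i(n)\in[0,\eta]$ and $q_2$ consists of the moves that cause an extinction. We estimate the three contributions. In the first two, $K$ does not change and only the faces with $K>k$ appear.

For $q_1$ we apply Lemma~\ref{l:inflow} with $\psi=1/R$ and no perturbation, and then Lemma~\ref{l:selection}.

For $q_0(1+\xi)$ we write
\[
\log\frac{P_t(n')R(n')}{P_t(n)R(n)}=\log\frac{P_t(n')R(n)}{P_t(n)R(n')}+2\log\frac{R(n')}{R(n)}
\]
and apply Lemma~\ref{l:inflow} with $\psi=R$ to the first term. The total rate of $q_0$ is at most $N$, and $\log(R(n^{ij})/R(n))\le1/n_i$. Thus $\xi$ adds at most $N\eta^2/2+2\eta K$ to the bound of Lemma~\ref{l:drift}.

For a move of $q_2$, the number $K$ drops by one and $R(n')\le2R(n)$. Since $\log(2X)\le X$, the contribution of $q_2$ is at most
\[
\frac1\theta\sum_{n'}P_t(n')\sum_nq_2(n,n')\le\frac{M(1+s)}\theta\,.
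\]
Indeed, there are at most $M$ choices of the lost strategy, and for each of them the rates into $n'$ sum to at most $1+s$.

Call $G$ the integrand in the statement. We have shown that
\[
\frac{\di}{\di t}\Hh(P_t)\le\sum_{K(n)>k}P_t(n)\Big(-G+\Big(2s+\frac{8M}N\Big)Z+Z_1+4Z_L\Big)(n)+\frac{M(1+s)}\theta\,.
\]
We integrate over $[0,\theta]$. By Lemma~\ref{l:occupation} and \eqref{e:parameters}, the terms other than $-G$ contribute at most $CM$. Finally, by Jensen's inequality and $R\ge1$,
\[
-\Hh(P_\theta)\le\log\sum_{K=1}^M\binom MK\binom{N-1}{K-1}\theta^{1-K}\le M\log2+\frac N\theta\le2M.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}
\label{S:proofs}

For the upper bounds we may condition on the initial population. By \eqref{e:timechange}, we may also work in continuous time.

\subsection{Proof of Theorem~\ref{t:main}}
We may assume $k<N$. Suppose first that the initial state $n\in\Omega$ is carried by $M:=\min\{2k,N\}$ strategies. We use Section~\ref{S:entropy} with
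\[
\eta:=\frac{\varepsilon k}N,\qquad L:=\max\Big\{1,\Big\lfloor\frac NM\Big(1+\frac{Ns}M\Big)^{-2}\Big\rfloor\Big\},\qquad\theta:=\frac{xN}M,
\]
where $x\ge1$ is chosen below. Then \eqref{e:parameters} holds, and $1\le\theta/L\le2x(1+Ns/M)^2$. If $L>1$, we also have $Ns^2L\le M$.

\smallskip
\paragraph{\bf Step 1: The entropy after a short time.}
Let $P$ be the law of $n(L)$. We claim that
\begin{equation}
\label{e:smoothing}
\sum_{n'}P(n')\log\big(P(n')L^{K(n')-1}\big)\le CM .
\end{equation}
This is trivial if $L=1$. Otherwise, the relative entropy of $P$ with respect to $p_L(n,\cdot)$ is at most that of the corresponding laws on paths, which equals
\[
\E\int_0^L\sum_{i\ne j}\frac{n_in_j}N\,(F_i\log F_i-F_i+1)\,\di t\le\frac{Ns^2L}2\le M .
\]
Since $ML\le N$, the first bound in \eqref{e:kernel} gives $p_L(n,n')L^{K(n')-1}\le C^M$. This proves \eqref{e:smoothing}. By concavity, $\log R\le M\log(1+N/(ML))\le M\log(2\theta/L)$. Hence
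\[
\Hh(P)\le CM\big(1+\log(\theta/L)\big).
\]

\smallskip
\paragraph{\bf Step 2: Halving the number of strategies.}
If $K>k$, then $N\chi(\tilde F)\le4(1-\varepsilon)K(K-1)$ and $N\eta\le\varepsilon(K-1)$. So the integrand in Theorem~\ref{t:entropy} is at least $\frac32\varepsilon K(K-1)/N\ge\varepsilon M^2/(4N)$. Applying that theorem from time $L$ on, we obtain
\[
\Prob(\hat T_k>L+\theta)\le\frac C{\varepsilon x}\Big(1+\log x+\log\Big(1+\frac{Ns}k\Big)\Big).
\]
For $x=C'\varepsilon^{-1}\log(2/\varepsilon+Ns/k)$ with $C'$ large, this is at most $1/2$, whatever the state $n\in\Omega$. By the Markov property, $\E\hat T_k\le2(L+\theta)\le4xN/k$.

\smallskip
\paragraph{\bf Step 3: Conclusion.}
The hypotheses remain true when $k$ is replaced by $2^jk$. From an arbitrary initial state, the passage from $2^{j+1}k$ to $2^jk$ strategies therefore takes a mean time of at most $4xN/(2^jk)$. Summing over $j\ge0$ gives \eqref{e:main}. \qed

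\subsection{Proof of Theorem~\ref{t:sharp}}
The proof of Lemma~\ref{l:drift} suggests that the cheapest law to maintain is proportional to $\prod_in_i$. We construct a fitness that maintains a small perturbation of it. Put
\[
b:=N/k\ge k,\qquad m_0:=\lceil bk^{-1/10}\rceil .
\]
In this proof, constants may depend on $\varepsilon$, and limits are taken as $k\to\infty$, uniformly in $b\ge k$.

\smallskip
\paragraph{\bf Step 1: A law on populations.}
For $\beta\in(0,1]$, consider the density on $(0,\infty)$ proportional to $ze^{-\beta/z-\zeta z}$, with $\zeta$ chosen so that the mean is one. As $\beta\to0$ it tends to $4ze^{-2z}$. The mean of $1/z$ tends to $2$, and the mean of $\beta/z^2$ is $O(\beta\log(1/\beta))$. We fix $\beta$ so that the mean of $2/z+2\beta/z^2$ is less than $4+\varepsilon$. Set
\[
g(m):=\frac2z+\frac{2\beta}{z^2}\quad\text{with }z=\frac{\max\{m,m_0\}}b,\qquad Q(n):=\frac1k\sum_{i=1}^kg(n_i).
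\]
Then $0\le g\le4k^{1/5}$ and $|g(m+1)-g(m)|\le Ck^{3/10}/b$.

Let $X_1,\dots,X_k$ be independent, with probabilities proportional to $me^{-\beta b/m-\zeta' m/b}$ on the integers $m\ge m_0$. We choose $\zeta'$ so that $\E X_1=b$. By convergence of Riemann sums and monotonicity of the mean in $\zeta'$, we have $\zeta'\to\zeta$. Moreover, $X_1/b$ converges to the density above, together with all its positive and negative moments. Let
\[
\mathcal B:=\{Q>4+2\varepsilon\}\cup\{\min\nolimits_in_i=m_0\}.
\]
For large $k$, Hoeffding's inequality and a union bound give
\[
\Prob(X\in\mathcal B)\le e^{-ck^{3/5}}+Cke^{-\beta k^{1/10}/2}.
\]
By the central limit theorem, $|X|$ lies in each of $[0,N]$ and $[N,2N]$ with probability at least $1/3$. Its law is a convolution of log-concave sequences, hence unimodal. Therefore $\Prob(|X|=N)\ge1/(3N+3)$. The law $\psi$ of $X$ given $|X|=N$ thus satisfies, for large $k$,
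\begin{equation}
\label{e:bad}
\psi(\mathcal B)\le\tfrac12Ne^{-ck^{1/10}} .
\end{equation}

\smallskip
\paragraph{\bf Step 2: The fitness.}
Let $W(m):=m^2e^{-\beta b/m}$. Put $f(m):=W(m+1)/W(m)$ for $m\ge m_0$, and $f(m):=f(m_0)$ for $m<m_0$. Then $0\le f-1\le Ck^{1/5}/b\to0$. For $m>m_0$,
\[
\log\frac{f(m-1)}{f(m)}=2\log\frac{m^2}{m^2-1}+\frac{2\beta b}{m(m^2-1)}\,.
\]
Hence $0\le m\,(f(m-1)-f(m))\le(1+o(1))\,g(m)/b$, uniformly in $m\ge1$.

Let $\vartheta$ equal $1$ on $(-\infty,4+2\varepsilon]$, vanish on $[4+3\varepsilon,\infty)$, and be affine in between. Define
\[
F_i(n):=1+\vartheta(Q(n))\,\big(f(n_i)-1\big),
\]
and extend it continuously to the simplex with the same bounds. For large $k$ we have $1\le F\le1+k^{3/2}/N$. One move changes $\vartheta(Q)$ by at most $Ck^{3/10}/(kb)$. So by \eqref{e:D},
\[
D_F\le(1+o(1))\,\frac kb\,\vartheta(Q)\,Q+N\cdot\frac{Ck^{3/10}}{kb}\cdot\frac{k^{1/5}}b\le\big(4+3\varepsilon+o(1)\big)\frac{k^2}N\,.
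\]
After renaming $\varepsilon$, this is the required bound on $\chi(F)$.

\smallskip
\paragraph{\bf Step 3: Persistence.}
Consider the discrete-time Moran process with fitness $f(n_i)$, in which steps leaving $\{\min_in_i\ge m_0\}$ are cancelled. We have $\psi(n)\propto\mu(n)\prod_iW(n_i)$. Hence, for states $n$ and $n^{ij}$ of this set,
\[
\psi(n)\,n_in_jf(n_i)=\psi(n^{ij})\,(n_i+1)(n_j-1)f(n_j-1).
\]
The law proportional to $\psi(n)\sum_in_if(n_i)$ is therefore stationary, and it is at most $2\psi$. We take it as the initial law. Until it visits $\mathcal B$, this process coincides with the Moran process with fitness $F$, and no strategy is lost before such a visit. Thus $\Prob(T_{k-1}\le t)\le2Nt\,\psi(\mathcal B)$, and \eqref{e:bad} concludes the proof. \qed

\subsection{Proof of Theorem~\ref{t:continuous}}
For (i), let $\eta:=\omega(1/k)$ and
\[
\tilde F(\sigma,\lambda):=\inf_{\lambda'}\big\{F(\sigma,\lambda')+k\eta\,\dTV(\lambda,\lambda')\big\}.
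\]
By concavity $\omega(r)\le\eta+k\eta r$, so $1\le\tilde F\le F\le\tilde F+\eta$. The function $\tilde F$ is $k\eta$-Lipschitz in $\lambda$. Thus $N\chi(\tilde F)\le k^2/2$ and $\eta\le k/(2N)$, and Theorem~\ref{t:main} applies with $\varepsilon=1/2$.

For (ii) we use a gambler's ruin estimate. We write $\bar F:=\frac1N\sum_in_iF_i$.

\begin{lemma}
\label{l:protection}
Consider $k$ strategies, where $2\le k\le N/2$, and let $a>0$. Assume that $F_i(n)\ge e^a\bar F(n)$ whenever $n_i\le N/(2k)$. If all initial counts are at least $m:=\lfloor N/(2k)\rfloor$, then $\Prob(T_{k-1}\le t)\le N^2t\,e^{-aN/(4k)}$.
\end{lemma}

\begin{proof}
While $1\le n_i\le m$, the agents with other strategies have mean fitness at most $\bar F$. So $n_i$ is at least $e^a$ times as likely to increase as to decrease, and $e^{-an_i}$ is a supermartingale. From $n_i=m$, the count thus reaches $0$ before $m+1$ with probability at most $e^{-am}\le e^{-aN/(4k)}$. We sum over $i$ and over the step of the last visit to $m$.
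\end{proof}

Now take $F_i:=1+\eta\,(1-kx_i)_+$, where $x_i$ is the frequency of strategy $i$. It has modulus $\omega$, because $\eta\min\{kr,1\}\le\omega(r)$. Since $x(1-kx)_+\le1/(4k)$, we have $\bar F\le1+\eta/4$. On the other hand, $F_i\ge1+\eta/2$ when $x_i\le1/(2k)$. As $\eta\le1$, Lemma~\ref{l:protection} applies with $a=\eta/6$. \qed

\subsection{Proof of Theorem~\ref{t:fixation}}
When few strategies remain, we treat one extinction at a time.

\begin{lemma}
\label{l:face}
If $\chi(F)=0$, the mean exit time of the chain \eqref{e:rates} from a face with $K\ge2$ strategies is at most $CN(\log K)/K$, from every starting point.
\end{lemma}

\begin{proof}
Functions on the face $\Omega_S$ are extended by zero, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Omega_S,\mu)$. Let $\Ll$ be the generator of \eqref{e:rates} and $\Ll_0$ the neutral one. The operator $\Ll_0$ is symmetric, and we set $\Ee(v):=-\langle v,\Ll_0v\rangle$.

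\smallskip
\noindent\emph{Step 1: Energy estimate.}
The operator $\Ll-\Ll_0$ has the nonnegative rates $n_in_j(F_i-1)/N$. We use $v(n)(v(n')-v(n))\le\frac12(v(n')^2-v(n)^2)$, the invariance of $\mu(n)n_in_j$, and \eqref{e:D}. They give
\[
\langle v,(\Ll-\Ll_0)v\rangle\le\tfrac12\langle v^2,D_F\rangle\le0 .
\]
Let $u$ be the mean exit time, so that $\Ll u=-1$ on $\Omega_S$. For $y\ge0$ let $v_y:=(u-y)_+$. Then $\Ll v_y\ge-1$ wherever $v_y>0$. Hence
\begin{equation}
\label{e:energy}
\Ee(v_y)\le-\langle v_y,\Ll v_y\rangle\le m(y):=\langle v_y,1\rangle .
\end{equation}
Let $u_0$ be the neutral mean exit time. By the Cauchy--Schwarz inequality, $m(0)^2=\langle u,\Ll_0u_0\rangle^2\le\Ee(u)\Ee(u_0)\le m(0)\langle u_0,1\rangle$. By \eqref{e:torsion},
\begin{equation}
\label{e:mass}
m(0)\le N(CK)^K .
\end{equation}

\smallskip
\noindent\emph{Step 2: Faber--Krahn inequality.}
For nonempty $B\subseteq\Omega_S$, let $\ell(B)$ be the minimum of $\Ee(v)/\langle v,v\rangle$ over nonzero $v$ supported in $B$. The positive function $\prod_{i\in S}n_i$ is an eigenfunction of $-\Ll_0$ with eigenvalue $K(K-1)/N$. Hence $\ell(B)\ge K^2/(2N)$.

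Now let $x\ge1$ and $t=N/(Kx)$. We take the trace of the neutral semigroup killed outside $B$ and use the second bound in \eqref{e:kernel}. For an absolute constant $C_0\ge1$,
\[
e^{-t\ell(B)}\le\sum_{n\in B}p_t(n,n)\le\mu(B)\,(C_0x)^K .
\]
If $x:=\mu(B)^{-1/K}/(eC_0)$ is at least one, this gives $\ell(B)\ge K^2x/N$. In all cases,
\begin{equation}
\label{e:FK}
\ell(B)\ge\frac1\tau\max\{1,\mu(B)^{-1/K}\},\qquad\tau:=\frac{2eC_0N}{K^2}\,.
\end{equation}

\smallskip
\noindent\emph{Step 3: Level sets.}
Let $y<\max u$ and $V(y):=\mu(u>y)$. By the Cauchy--Schwarz inequality and \eqref{e:energy},
\[
m^2\le V\langle v_y,v_y\rangle\le\frac{Vm}{\ell(\{u>y\})}\,.
\]
By \eqref{e:FK}, the function $z:=m/\tau$ satisfies $z\le\min\{V,V^{1+1/K}\}$. Since $m'=-V$ almost everywhere,
\[
\tau z'\le-\max\{z,z^{K/(K+1)}\}\qquad\text{a.e.\ on }(0,\max u).
\]
Integrating gives $\max u\le\tau\,(\log_+z(0)+K+1)$. By \eqref{e:mass}, this is at most $C\tau K\log K$.
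\end{proof}

Let $k:=\lceil\log(2+Ns)\rceil$. Theorem~\ref{t:main} with $\varepsilon=1$ gives $\E T_k\le CN$. By Lemma~\ref{l:face}, the remaining extinctions take a mean time of at most
\[
CN\sum_{K=2}^{\min\{M,k\}}\frac{\log K}K\le CN\log^2\big(1+\min\{M,k\}\big).
\]
This proves Theorem~\ref{t:fixation}. \qed

\subsection{Proof of Theorem~\ref{t:metric}}
For (i), fix a face $\Omega_S$ with $K>k$ strategies, and let $(J_{ij})$ be their payoff matrix. Set
\[
\Phi(n):=\frac w{2N}\Big(\sum_{i,j}J_{ij}n_in_j-\sum_iJ_{ii}n_i\Big)\in[0,N/2],\qquad\psi:=\mu\,e^\Phi .
\]
By the symmetry of $J$, we have $\Phi(n^{ij})-\Phi(n)=\log F_i(n)-\log F_j(n^{ij})$. So the chain killed outside $\Omega_S$ is reversible for $\psi$. Its Dirichlet form is $\Ee_\psi(v)=\sum c(n,n')(v(n')-v(n))^2$, with conductances $c(n,n^{ij})=\psi(n)n_in_jF_i(n)/N$ for $n\in\Omega_S$. The sum runs over the unoriented edges that meet $\Omega_S$, and $v=0$ outside $\Omega_S$.

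Let $n\in\Omega_S$. More than $K/2$ strategies have count at most $2N/K$. Two of them, say $i$ and $j$, are at distance at most $\delta_{\lceil k/2\rceil}$. Along the line $n+r(e_i-e_j)$, the function $\Phi$ has the form
\[
\Phi(n)+hr-\frac{w\kappa_{ij}}{2N}\,r^2 .
\]
Exchanging $i$ and $j$ if necessary, we may assume $h\ge0$. The path $r=0,\dots,n_j$ leaves the face, and along it
\[
\Phi\ge\Phi(n)-B,\qquad B:=4Nw\,\delta_{\lceil k/2\rceil}^\alpha/k^2 .
\]
Each of its edges therefore has conductance at least $\psi(n)e^{-B}/N$. Each path has at most $N$ edges, and each edge lies on the paths of at most $N$ starting points. By the Cauchy--Schwarz inequality, $\sum\psi v^2\le N^3e^B\Ee_\psi(v)$.

The probability of staying in $\Omega_S$ up to time $t$, starting from $n$, is thus at most
\[
\big(\psi(\Omega_S)/\psi(n)\big)^{1/2}\exp\big(-tN^{-3}e^{-B}\big).
\]
We have $\psi(\Omega_S)/\psi(n)\le e^{3N}$, because $\#\Omega_S\le2^N$ and $\prod_{i\in S}n_i\le e^N$. So the mean exit time is at most $CN^4e^B$. At most $N$ faces are visited, and (i) follows.

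For (ii), take $J:=\min\{\di,\delta_k\}^\alpha\in\mathcal J_\alpha$ and $k$ strategies at mutual distances at least $\delta_k$. Let $\eta:=w\delta_k^\alpha\le1$. In terms of the frequencies $x_i$, we have $F_i=e^{\eta(1-x_i)}$. The function $xe^{-\eta x}$ is concave on $[0,1]$, so $\bar F\le e^{\eta(1-1/k)}$. Lemma~\ref{l:protection} then applies with $a=\eta/(2k)$.

Finally, let $\delta_k\asymp k^{-1/d}$ and $k_t:=(Nw/\log t)^{d/(2d+\alpha)}$. If $k$ is a large multiple of $1+k_t$, then (i) gives $\E T_k\le CN^5t^{1/7}\le Ct^{6/7}$. If $k\ge2$ is at most a small multiple of $k_t$, then (ii) gives $\Prob(T_{k-1}\le t)\le N^2/t$. These two bounds prove the last assertion. \qed

\end{document}
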